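\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\be}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\boost}{\mathfrak{b}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\tpp}{\mathrm{TPP}}
\newcommand{\uE}{\overline{\EE}}

\title{Boosting stopped e-BH via conditional calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

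\begin{document}
\maketitle

\begin{abstract}
Conditional calibration enlarges the rejection set of the e-BH procedure while preserving control of the false discovery rate (FDR). The existing method needs a known conditional null distribution and fails under optional stopping. We give a boosting framework that allows composite conditional nulls and unknown stopping and sampling rules. It improves both e-BH and closed e-BH at every interim analysis, and it contains the fixed-sample method as a special case. We also prove a converse: every boosting by e-values that withstands arbitrary continuation is dominated by one of the same form. Under unknown positive dependence the method is explicit and needs no resampling. For independent Gaussian statistics we find the highest limiting power that boosted e-values can guarantee. Finally, we show that an anytime-valid FDR procedure can contain e-BH and reach the power of fixed-sample oracle BH when the correlation matrix of the $m$ statistics has spectral norm $o(m/\log^2 m)$, and that this rate is sharp.
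\end{abstract}

\section{Introduction}

We consider testing null hypotheses $H_1,\dots,H_m$ with FDR control \citep{bh95} when data arrive in batches and the analyst decides along the way whether to collect more. The e-BH procedure \citep{wr22} suits this task. Applied to e-processes, it controls the FDR at every stopping time and under any dependence \citep{xwr21,wdr25}. Its weakness is low power.

\citet{lr24} address this weakness for a fixed sample. They assume that, for each $j$, the null law of the e-values given a statistic $S_j$ is known. Their main theorems show that conditional calibration \citep{fl22} then yields valid boosted e-values whose e-BH set contains the original one. The resulting procedure is called e-BH-CC.

The gain costs the freedom to stop. For one Gaussian mean, e-BH-CC is the level-$\alpha$ $z$-test. If it is repeated after each batch, it eventually rejects a true null with probability one. Lee and Ren leave the extension to optional sampling and to complex composite hypotheses as an open problem. This paper takes up both cases.

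\subsection{A preview of the results}

There are two ways in which e-BH leaves evidence unused. A rejected e-value \emph{overshoots} its threshold, and an unrejected e-value is ignored. The e-BH-CC procedure spends both surpluses. If sampling may continue, we spend only the first. With $R$ the enlarged rejection set, the boosted e-values are
\begin{equation}\label{eq:preview}
e_j^\boost=\frac{m}{\alpha|R|}\quad\text{for }j\in R,\qquad e_j^\boost=e_j\quad\text{for }j\notin R .
\end{equation}
Our results are as follows.
\begin{enumerate}
\item \emph{Validity and power} (Theorems~\ref{thm:valid} and~\ref{thm:power}). The boosted e-values are valid at all stopping times, and the conditional null law need only belong to a known family. Discoveries are never withdrawn, and they include every discovery that e-BH has made so far. The same e-values also improve closed e-BH. For a single, final analysis we recover the guarantees of Lee and Ren.
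\item \emph{Necessity} (Theorem~\ref{thm:complete}). Nothing is lost by using the form \eqref{eq:preview}, if boosted e-values must remain valid and dominate e-BH however the study continues.
\item \emph{No sufficient statistic} (Theorem~\ref{thm:prds}). Under unknown positive dependence, one may replace the newest likelihood ratio by a ratio of tail probabilities before running e-BH.
\item \emph{The price of optional stopping} (Theorems~\ref{thm:frontier} and~\ref{thm:threshold}). In the Gaussian model, boosting by individual e-values has a positive price, which we compute. For general FDR procedures the price vanishes asymptotically under a sharp condition on the correlation matrix.
\end{enumerate}

\paragraph{Organization of the paper.}
Section~\ref{sec:background} fixes notation and reviews earlier work. Section~\ref{sec:boost} develops the framework. Sections~\ref{sec:prds} and~\ref{sec:gauss} treat the two examples, and Section~\ref{sec:discussion} describes the limits of the results. Proofs are in Appendix~\ref{app:proofs}.

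\section{Background}\label{sec:background}

\subsection{E-processes}

At \emph{look} $t=1,2,\dots$ the analyst observes a batch $X_t$, whose design may depend on the past. Let $\cF_t=\sigma(X_1,\dots,X_t)$, with any auxiliary randomness included in the batches. An \emph{e-process} for $H_j$ is a nonnegative adapted sequence $(e_{j,t})_{t\ge1}$ with $\EE[e_{j,\tau}]\le1$ under $H_j$ for every finite stopping time $\tau$. We are given one for each $j\in[m]$, and we write $\be_t=(e_{1,t},\dots,e_{m,t})$ and $e_{j,0}=1$.

Let $\cH_0$ index the $m_0$ true nulls. The false discovery proportion of $R\subseteq[m]$ is $\fdp(R)=|R\cap\cH_0|/(|R|\vee1)$, and the FDR is its expectation. The true positive proportion $\tpp(R)$ is the fraction of nonnulls that lie in $R$.

\subsection{The e-BH procedure and its closure}

Fix $\alpha\in(0,1)$ and put $\theta_r=m/(\alpha r)$. A set $C$ is \emph{self-consistent} for $\be\in[0,\infty]^m$ if $e_j\ge\theta_{|C|}$ for all $j\in C$. A union of such sets is self-consistent, and the e-BH set $\cR(\be)$ is the largest one. It is nondecreasing in $\be$.

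Let $\cR_j(\be)$ be the e-BH set after $e_j$ is replaced by $\infty$. Then
\begin{equation}\label{eq:loo}
j\in\cR(\be)\iff e_j\ge\theta_{|\cR_j(\be)|},\qquad\text{and in that case }\cR(\be)=\cR_j(\be).
\end{equation}
Indeed, $\cR(\be)\subseteq\cR_j(\be)$ gives the forward implication, and the inequality makes $\cR_j(\be)$ self-consistent for $\be$.

\emph{Closed e-BH} \citep{closure} may report any member of
\[
\overline{\cR}(\be)=\Big\{C\subseteq[m]:\ \alpha\sum_{j\in A}e_j\ge\frac{|A|\,|A\cap C|}{|C|\vee1}\ \text{ for all }A\subseteq[m]\Big\}.
\]
This collection includes $\cR(\be)$. Taking $A=\cH_0$ shows that any choice from it controls the FDR.

To describe e-BH-CC, let $\hat\theta_j=\theta_{|\cR(\be)\cup\{j\}|}$. Its $j$th boosted e-value is $\hat\theta_j$ if $ce_j\ge\hat\theta_j$ for some real $c$ that satisfies
\begin{equation}\label{eq:cc}
\EE_{H_j}\big[\hat\theta_j\ind\{ce_j\ge\hat\theta_j\}-e_j\mid S_j\big]\le0,
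\end{equation}
and it is zero otherwise. The procedure applies e-BH to these values.

\paragraph{Earlier work on improving power.}
\citet{wr22} boost e-values with marginal information. \citet{sw26} study the admissibility of weighted closed e-BH when only the validity of the e-values is known. The anchoring method of \citet{anchor} uses the gap between $\alpha m_0/m$ and $\alpha$. We do not claim to dominate anchoring, but it can be applied to our e-values. In sequential testing, \citet{carefree} and \citet{dh26} obtain permanent discoveries by applying adjusters, which shrink the running maxima of the e-processes.

The closest precedent for spending overshoot is \citet{fr26}. For one hypothesis, they cap a test supermartingale at $1/\alpha$ and use the saving to inflate its increments. \citet{score} refund overshoot in online testing, where the hypotheses arrive sequentially. In our problem the cap $\theta_{|R|}$ is random. It depends on all the streams and on the boosting itself.

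\section{Boosting stopped e-BH via conditional calibration}\label{sec:boost}

Fix a look $t$, condition on the past, and write $e_j=e_{j,t}$ as a function of the current batch.

\begin{assumption}\label{ass}
For each $j$ there are a statistic $S_j=S_j(X_t)$ and known families $\cQ_j(s)$ of laws on $\{x:S_j(x)=s\}$, all possibly depending on the past, with the following property. Under $H_j$, the law of $X_t$ given $(\cF_{t-1},S_j)$ belongs to $\cQ_j(S_j)$ almost surely.
\end{assumption}

Lee and Ren treat one look with singleton families. At the other extreme, $S_j$ may be constant and $\cQ_j$ may be an entire composite null. Write
\[
\uE_j[f\mid s]=\sup_{Q\in\cQ_j(s)}\int f\,dQ .
\]
We take $e_j$ to be integrable under each $Q$. All objects, including these suprema, are assumed measurable.

Each hypothesis has a \emph{budget} $b_j$. The default is $b_j=e_{j,t}$. If $\uE_j[e_{j,t}\mid s]\le e_{j,t-1}$ for all $s$ and $t$, we may instead use $b_j=e_{j,t-1}$ at every look. In both cases $\uE_j[e_j-b_j\mid s]\le0$.

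Before seeing $X_t$, the analyst may declare the look \emph{final}. We then set $\gamma=0$ and freeze all processes after it. Otherwise the look is \emph{open} and $\gamma=1$. The analyst is free to stop at an open look too.

Let $R_{t-1}$ be the set rejected so far, with $R_0=\varnothing$. The \emph{base set} $B$ is the e-BH set of $\be_t$ after the entries in $R_{t-1}$ are replaced by $\infty$. Thus $B\supseteq R_{t-1}\cup\cR(\be_t)$, and
\begin{equation}\label{eq:base}
e_j\ge\theta_{|B|}\quad\text{for }j\in B\setminus R_{t-1},\qquad e_j<\theta_{|B|+1}\quad\text{for }j\notin B .
\end{equation}
A \emph{rule} is a map $x\mapsto R(x)\supseteq B(x)$. Its boosted e-values are
\begin{equation}\label{eq:boosted}
e_j[R]=\begin{cases}\theta_{|R|},&j\in R,\\ \gamma e_j,&j\notin R.\end{cases}
\end{equation}

\begin{definition}[Calibrated rule]
A rule $R$ is calibrated if $\uE_j\big[e_j[R]-b_j\mid s\big]\le0$ for all $j\notin R_{t-1}$ and all $s$.
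\end{definition}

By \eqref{eq:base}, $B$ is calibrated. Larger calibrated rules are constructed in Section~\ref{sec:rounds}. At each look the procedure selects a calibrated rule $R$ using the past. It then reports $R_t=R(X_t)$ and $e^\boost_{j,t}=e_j[R](X_t)$.

\begin{theorem}\label{thm:valid}
Under Assumption~\ref{ass}, $(e^\boost_{j,t})_{t\ge1}$ is an e-process for $H_j$, for every $j$. Moreover,
\[
\EE\Big[\sup_{t\ge1}\fdp(R_t)\Big]\le\frac{\alpha m_0}{m}.
\]
\end{theorem}

The boosted process follows the original one until rejection, and calibration pays for the jump at that moment; see Appendix~\ref{app:valid}. With the default budget the proof gives $\sup_\tau\EE[e^\boost_{j,\tau}]\le\sup_\tau\EE[e_{j,\tau}]$ under $H_j$, whatever the size of the right side. At a single look, compound e-values are therefore preserved as well.

\begin{theorem}\label{thm:power}
The following hold for every realization of the data.
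\begin{enumerate}
\item[(a)] For all $s\le t$, we have $\cR(\be^\boost_t)\supseteq R_t\supseteq R_s\supseteq\cR(\be_s)$.
\item[(b)] If look $t$ is open and $C\in\overline{\cR}(\be_t)$, then $C\cup R_t\in\overline{\cR}(\be^\boost_t)$.
\end{enumerate}
\end{theorem}

Part (b) needs an argument, because boosting lowers the largest e-values and closed e-BH makes use of their size. The proof is in Appendix~\ref{app:power}.

\subsection{One or more rounds of calibration}\label{sec:rounds}

As in the discussion of \citet{lr24}, we rank the samples by a statistic $W_j$. It equals $\infty$ when $j\in B$ and is an arbitrary real-valued statistic otherwise. The default value for $j\notin B$ is $W_j=(|B|+1)e_j$.

Given a pilot rule $R$, put $\theta_j^R=\theta_{|R\cup\{j\}|}$. For $c\in(-\infty,\infty]$ define
\[
g_j^R(c,x)=\begin{cases}\theta^R_j(x),&W_j(x)\ge c,\\ \min\{\gamma e_j(x),\theta_j^R(x)\},&W_j(x)<c,\end{cases}
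\qquad
\phi_j^R(c;s)=\uE_j\big[g_j^R(c,\cdot)-b_j\mid s\big].
\]
One round of calibration returns the rule
\[
\Gamma R=B\cup\big\{j\notin B:\ \gamma e_j\ge\theta_j^R\ \text{ or }\ \phi_j^R(W_j;S_j)\le0\big\},
\]
where $\phi_j^R$ is evaluated at the observed values of $W_j$ and $S_j$. Call a rule \emph{monotone} if $j\in R(x)$, $S_j(x')=S_j(x)$ and $W_j(x')\ge W_j(x)$ together imply $j\in R(x')$.

\begin{proposition}\label{prop:rounds}
\leavevmode
\begin{enumerate}
\item[(a)] The rules $B\subseteq\Gamma B\subseteq\Gamma^2B\subseteq\cdots$ are calibrated.
\item[(b)] The rule $R^*=\bigcap_k\Gamma^k[m]$ is calibrated. It contains the rules in (a) and every monotone calibrated rule.
\item[(c)] Suppose the first look is final and the families $\cQ_j(s)$ are singletons. With the default $b_j$ and $W_j$, the set $\Gamma B$ contains the e-BH-CC rejection set.
\end{enumerate}
\end{proposition}

Part (c) makes the fixed-sample theorems of Lee and Ren a special case of Theorems~\ref{thm:valid} and~\ref{thm:power}. Repeated calibration at a fixed sample size appears in \citet{fl22}, \citet{lr24} and \citet{nf25}. Part (b) is a standard monotone fixed-point argument; see Appendix~\ref{app:rounds}.

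The improvement is usually strict at an open look. With singleton families and the default budget,
\[
\phi_j^B(\infty;S_j)=-\EE_{H_j}\big[(e_j-\theta_{|B|})\ind\{j\in B\}\mid S_j\big],
\]
which is minus the expected overshoot. Suppose that, given $S_j$, this quantity is negative, $W_j$ has no finite atoms, and $j\notin B$ has positive probability. A cutoff $c$ that adds a small enough positive probability still has $\phi_j^B(c;S_j)\le0$. Hence $j\in\Gamma B\setminus B$ with positive probability.

\begin{remark}
No FDR-controlling procedure can always dominate both e-BH-CC and closed e-BH, so open and final looks must differ. Let $m=2$ and $\alpha\le0.9$. Let both nulls state that $\alpha\be$ equals $(1.9,0)$ and $(0,1.9)$ with probability $\alpha/2$ each, $(1.5,0.5)$ and $(0.5,1.5)$ with probability $\alpha/40$ each, and $(0,0)$ otherwise. Both means are one. With constant $S_j$, e-BH-CC rejects at the first two points, and closed e-BH rejects at the next two. Rejecting at all four gives FDR $1.05\alpha$.
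\end{remark}

\subsection{Implementing the calibration}

Suppose the families are singletons and the budget is the default. For each $j\notin R_{t-1}$, set $X^0=X_t$ and draw $X^1,\dots,X^K$ independently from the law in $\cQ_j(S_j)$. Let
\[
\hat\phi_j(c)=\frac1{K+1}\sum_{k=0}^K\big\{g_j^B(c,X^k)-e_j(X^k)\big\},\qquad
R_t=B\cup\{j\notin B:\hat\phi_j(W_j(X^0))\le0\}.
\]

\begin{proposition}\label{prop:mc}
For every $K\ge0$, Theorems~\ref{thm:valid} and~\ref{thm:power} hold for these sets $R_t$ and the corresponding values \eqref{eq:boosted}. Here the simulation seeds are part of the filtration.
\end{proposition}

Counting the observed batch among the resamples is the usual device behind exact Monte-Carlo tests \citep{bc89}. It avoids the additive Monte-Carlo term in the FDR bound of Lee and Ren. The proof is in Appendix~\ref{app:mc}.

\subsection{A converse}

Could another boosting spend part of the unrejected e-values and still dominate e-BH later? One simple kind of continuation rules this out.

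After any look $t$, allow the analyst to end with a \emph{coin look}. She chooses rational numbers $v_1,\dots,v_m\ge1$ from the data, observes $Y\in\{0,1\}^m$, and updates $e_{j,t}$ to $e_{j,t}v_jY_j$. The null $H_j$ is extended to assert also that $Y_j=1$ has conditional probability $1/v_j$. Nothing else is assumed about $Y$. The updated values are e-values, so e-BH remains valid. Products of vectors below are coordinatewise.

\begin{definition}[Continuation-proof boosting]
A boosting assigns a nonnegative $\cF_t$-measurable vector $\bw_t$ to each look, and another, $\bw_t^+(\bv,y)$, to each outcome $y$ of each coin look that may follow. It is continuation-proof if
\begin{enumerate}
\item[(i)] $\cR(\bw_t^+(\bv,y))\supseteq\cR(\be_t\bv y)$ always holds, and
\item[(ii)] the last vector reported consists of e-values, for every stopping time and every data-dependent decision about whether to add a coin look and which one.
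\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:complete}
Let the hypotheses be arbitrary, let all $e_{j,t}$ be positive, and let $(A_t)$ be adapted subsets of $[m]$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some continuation-proof boosting has $\cR(\bw_t)\supseteq A_t$ for all $t$.
\item[(b)] There are adapted sets $R_t\supseteq A_t\cup\cR(\be_t)$ for which the values \eqref{eq:boosted}, with $\gamma=1$, form e-processes.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:complete}. At the first look, (b) implies that $R_1$ is calibrated when $S_j$ is constant, $\cQ_j$ is the set of null laws, and $b_j=1$. This rule is monotone for the statistic that equals $\ind\{j\in R_1\}$ when $j\notin B$. Hence every continuation-proof boosting is dominated at the first look by a rule $R^*$ from Proposition~\ref{prop:rounds}.

\section{Example: unknown positive dependence}\label{sec:prds}

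Suppose batch $t$ yields p-values $p_1,\dots,p_m\in(0,1]$ and that
\[
e_{j,t}=e_{j,t-1}\,\ell_j(p_j).
\]
Here $\ell_j\ge0$ is nonincreasing, has integral one, and may be chosen from the past. Assume that, given the past, each null $p_j$ is superuniform and $\PP(p\in D\mid p_j=u)$ is nondecreasing in $u$ for every increasing set $D$. This is the PRDS condition of \citet{by01}. The joint law is otherwise unknown.

Let $L_j(u)=\int_0^u\ell_j$. Set $\psi_j=\infty$ for $j\in R_{t-1}$, and otherwise
\begin{equation}\label{eq:psi}
\psi_j=e_{j,t-1}\,\frac{1-\gamma+\gamma L_j(p_j)}{p_j}.
\end{equation}

\begin{theorem}\label{thm:prds}
Take $S_j$ constant and $b_j=e_{j,t-1}$, and let $\cQ_j$ be all laws satisfying the conditions above for index $j$. Then $\cR(\psi_1,\dots,\psi_m)$ is a calibrated rule. In particular, Theorems~\ref{thm:valid} and~\ref{thm:power} apply to it.
\end{theorem}

The proof is in Appendix~\ref{app:prds}. The $\psi_j$ are generally not e-values; they serve only to select $R_t$. If the first look is final, the rule is BH. At an open look, $\ell_j(p_j)$ is replaced by its average over all smaller p-values. This average is the classical Hardy--Littlewood transform, known in martingale theory as the barycenter function \citep{ay79}.

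\section{Example: sequential Gaussian mean testing}\label{sec:gauss}

Let $Z_1,Z_2,\dots$ be independent $\mathcal N_m(\mu,\Sigma)$ vectors with $\Sigma_{jj}=1$. For a fixed $a>0$ we test $H_j\colon\mu_j=0$ with
\[
e_{j,t}=\prod_{s\le t}\exp(aZ_{j,s}-a^2/2).
\]
In this section $L_d(u)=\Phi(\Phi^{-1}(u)+d)$ denotes the power of the level-$u$ test at mean $d$. If $\Sigma$ has nonnegative entries, the one-sided p-values are PRDS \citep{by01}. Theorem~\ref{thm:prds} then applies without knowledge of $\Sigma$. At an open look it uses
\[
\psi_j=e_{j,t-1}\,\frac{1-\Phi(Z_{j,t}-a)}{1-\Phi(Z_{j,t})}.
\]

To study power, let $m\to\infty$. A limiting fraction $\pi_1\in(0,1)$ of the means equal $\Delta>0$, and the others are zero. Put $\pi_0=1-\pi_1$ and $G_t(u)=\pi_0u+\pi_1L_{\Delta\sqrt t}(u)$.

\subsection{The power of boosted e-values}

Define $u_*=\sup\{u\in[0,1]:u\le\alpha\,G_1(u)L_a(u)\}$.

\begin{theorem}\label{thm:frontier}
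Let $\Sigma=I$, and let each $\mu_j$ independently equal $\Delta$ with probability $\pi_1$ and zero otherwise. Let the first look be open.
\begin{enumerate}
\item[(a)] For all but countably many $\alpha$, the rule of Theorem~\ref{thm:prds} has $\tpp(R_1)\ge L_\Delta(u_*)-o_P(1)$.
\item[(b)] Every sequence of continuation-proof boostings satisfies, for each $\varepsilon>0$,
\[
\limsup_{m\to\infty}\PP\big(\tpp(\cR(\bw_1))\ge L_\Delta(u_*)+\varepsilon\big)<1 .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:frontier}. For comparison, the limiting p-value cutoff of e-BH is the largest $u$ with $1\le\alpha G_1(u)L_a'(u)$. That of fixed-sample BH is the largest $u$ with $u\le\alpha G_1(u)$. At $\pi_1=0.1$, $\alpha=0.05$ and $a=\Delta=3$, these formulas give powers of about $0.22$ for e-BH, $0.49$ for our rule, and $0.61$ for BH.

\subsection{The power of general FDR procedures}

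We now drop the requirement that each hypothesis carry its own boosted e-value, and we allow discoveries to be withdrawn. Call a procedure an \emph{FDR boosting} if it contains the e-BH set at every look, including a coin look, and has FDR at most $\alpha$ however the analyst stops or continues.

The benchmark is oracle BH, that is, fixed-sample BH at level $\alpha/\pi_0$. Its limiting power after $t$ batches is
\[
\beta_t=L_{\Delta\sqrt t}(u_t),\qquad u_t=\sup\{u\in[0,1]:\pi_0u\le\alpha G_t(u)\}>0 .
\]

\begin{theorem}\label{thm:threshold}
Let $\kappa=\kappa_m\ge1$ be a known bound on the largest eigenvalue of $\Sigma$.
\begin{enumerate}
\item[(a)] An explicit procedure, depending only on $(m,\alpha,a,\kappa)$, is an FDR boosting for every $m$, every $\mu$ and every such $\Sigma$. At each Gaussian look it contains every member of $\overline{\cR}(\be_t)$ of the form $\{j:e_{j,t}\ge c\}$. If $\kappa=o(m/\log^2m)$, its TPP at each fixed look $t$ is at least $\beta_t-o_P(1)$.
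\item[(b)] Suppose $\kappa\ne o(m/\log^2m)$, and fix $\alpha,\pi_1,\Delta$. For all small enough $a$, there are $\Sigma$ and $\mu$ as above, along a subsequence of $m$, for which every FDR boosting rejects nothing at the first look with probability tending to one. This holds even if $\Sigma$ is known.
\end{enumerate}
\end{theorem}

Part (a) allows unknown correlations of either sign and any $a>0$. It uses a confidence band for the null empirical distribution, as in \citet{gw04}. The difficulty is to retain every e-BH discovery without exceeding level $\alpha$. We pay for the failure of the band with the overshoot of the e-values above $m/\alpha$. That overshoot has mean $\exp\{-\Theta(\log^2m)\}$, while a band of fixed width fails with probability $\exp\{-\Omega(m/\kappa)\}$. Part (b) shows that this comparison cannot be avoided. Both parts are proved in Appendix~\ref{app:threshold}.

\section{Discussion}\label{sec:discussion}

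Conditional calibration extends to optional stopping once the unrejected e-values are held in reserve. One might hope to retain all e-BH-CC discoveries at every look, but the example in the introduction excludes this. Theorems~\ref{thm:complete}, \ref{thm:frontier} and~\ref{thm:threshold} describe what is possible instead.

The negative results concern procedures that must tolerate arbitrary continuation. More may be possible when the form of all future batches is known. The gain from calibration depends on the size of $\cQ_j$, and it can vanish when that family is very large. Computing $R^*$ requires nested expectations, unlike the rules of Proposition~\ref{prop:mc} and Theorem~\ref{thm:prds}. Finally, the power statements of Section~\ref{sec:gauss} are asymptotic, and the band used in Theorem~\ref{thm:threshold} is not tuned for moderate $m$.

\begin{thebibliography}{99}\small
\bibitem[Az\'ema and Yor(1979)]{ay79} Az\'ema, J. and Yor, M. (1979). Une solution simple au probl\`eme de Skorokhod. \emph{S\'eminaire de Probabilit\'es XIII}, 90--115.
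\bibitem[Benjamini and Hochberg(1995)]{bh95} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 57:289--300.
\bibitem[Benjamini and Yekutieli(2001)]{by01} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29:1165--1188.
\bibitem[Besag and Clifford(1989)]{bc89} Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. \emph{Biometrika}, 76:633--642.
\bibitem[Boucheron et~al.(2013)]{blm13} Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[de Heide(2026)]{dh26} de Heide, R. (2026). Dynamic $e$-closure for online hypotheses with any-time-valid evidence: closure principles and projective mergers. arXiv:2608.09927.
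\bibitem[Fischer and Ramdas(2026)]{fr26} Fischer, L. and Ramdas, A. (2026). Improving Wald's (approximate) sequential probability ratio test by avoiding overshoot. \emph{IEEE Trans. Inform. Theory}, 72(4). arXiv:2410.16076.
\bibitem[Fithian and Lei(2022)]{fl22} Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.}, 50:3091--3118.
\bibitem[Genovese and Wasserman(2004)]{gw04} Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false discovery control. \emph{Ann. Statist.}, 32:1035--1061.
\bibitem[Kuang et~al.(2026)]{score} Kuang, Q., Gang, B., and Xia, Y. (2026). SCORE: a unified framework for overshoot refund in online FDR control. arXiv:2601.20386.
\bibitem[Lee and Ren(2024)]{lr24} Lee, J. and Ren, Z. (2024). Boosting e-BH via conditional calibration. arXiv:2404.17562.
\bibitem[Nguyen and Fithian(2025)]{nf25} Nguyen, D.~T. and Fithian, W. (2025). Controlling the false discovery rate under a non-parametric graphical dependence model. arXiv:2506.24126.
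\bibitem[Ramdas(2026)]{anchor} Ramdas, A. (2026). Anchored multiple testing: a transparent use of e-closure to improve FDR procedures. arXiv:2610.11279.
\bibitem[Sun and Wang(2026)]{sw26} Sun, L. and Wang, R. (2026). Admissibility and complete classes for false discovery rate control with e-values. arXiv:2607.14380.
\bibitem[Tavyrikov et~al.(2025)]{carefree} Tavyrikov, Y., Goeman, J.~J., and de Heide, R. (2025). Carefree multiple testing with e-processes. arXiv:2501.19360.
\bibitem[Wang et~al.(2025)]{wdr25} Wang, H., Dandapanthula, S., and Ramdas, A. (2025). Anytime-valid FDR control with the stopped e-BH procedure. arXiv:2502.08539.
\bibitem[Wang and Ramdas(2022)]{wr22} Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. \emph{J. R. Stat. Soc. B}, 84:822--852.
\bibitem[Xu et~al.(2021)]{xwr21} Xu, Z., Wang, R., and Ramdas, A. (2021). A unified framework for bandit multiple testing. \emph{Advances in Neural Information Processing Systems}, 34.
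\bibitem[Xu et~al.(2025)]{closure} Xu, Z., Solari, A., Fischer, L., de Heide, R., Ramdas, A., and Goeman, J. (2025). Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517.
\end{thebibliography}

\appendix
\section{Technical proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:valid}}\label{app:valid}

Fix $j\in\cH_0$. Let $\sigma_j$ be the first look that rejects $j$ or is final. We have $e^\boost_{j,t}=e_{j,t}$ for $t<\sigma_j$. From $\sigma_j$ onward $e^\boost_{j,t}$ is nonincreasing, because the sets $R_t$ grow.

Let $\tau$ be a bounded stopping time and put $\nu=\tau\wedge\sigma_j$, so that $e^\boost_{j,\tau}\le e^\boost_{j,\nu}$. Write $b_{j,t}$ for the budget at look $t$. The event $\{\nu\ge t\}$ belongs to $\cF_{t-1}$ and implies $j\notin R_{t-1}$. Calibration and Assumption~\ref{ass} therefore give
\[
\EE\sum_{t\ge1}\ind\{\nu\ge t\}\,(e^\boost_{j,t}-b_{j,t})\le0 .
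\]
If $b_{j,t}=e_{j,t}$, the sum equals $e^\boost_{j,\nu}-e_{j,\nu}$. If $b_{j,t}=e_{j,t-1}$, it telescopes to $e^\boost_{j,\nu}-1$. In both cases $\EE[e^\boost_{j,\tau}]\le1$. Fatou's lemma extends this to all finite stopping times, and also gives $\EE[e^\boost_{j,\sigma_j}\ind\{\sigma_j<\infty\}]\le1$. For every $t$,
\[
\frac{\ind\{j\in R_t\}}{|R_t|\vee1}\le\frac{\alpha}{m}\,e^\boost_{j,\sigma_j}\ind\{\sigma_j<\infty\}.
\]
Summing over $\cH_0$ and taking expectations proves the second claim. \qed

\subsection{Proof of Theorem~\ref{thm:power}}\label{app:power}

The set $R_t$ is self-consistent for $\be_t^\boost$ and contains $R_{t-1}\cup\cR(\be_t)$. This proves (a).

For (b), we may assume $f=|R_t|\ge1$, since otherwise $\be_t^\boost=\be_t$. Fix $A\subseteq[m]$ and put
\[
A'=A\setminus R_t,\quad r=|C\cup R_t|,\quad k=|A\cap R_t|,\quad n=|A'|,\quad l=|A'\cap C| .
\]
We have $k+n\le m$ and $l\le r-f$. Also $(m+r-f)/r\le m/f$, because this is equivalent to $f(m-f)\le r(m-f)$. The constraint for $C$ at $A'$ now gives
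\[
\alpha\sum_{j\in A}e^\boost_{j,t}=\frac{km}{f}+\alpha\sum_{j\in A'}e_{j,t}
\ge\frac{k(k+n+l)}{r}+\frac{nl}{r}=\frac{(k+n)(k+l)}{r}.
\]
This is the constraint for $C\cup R_t$ at $A$. \qed

\subsection{Proof of Proposition~\ref{prop:rounds}}\label{app:rounds}

The function $g_j^R(c,x)$ is nonincreasing in $c$ and in $R$, so $\Gamma$ preserves inclusion. For $j\notin R_{t-1}$, \eqref{eq:base} gives $g_j^R(\infty,\cdot)\le e_j$, and hence $\phi_j^R(\infty;s)\le0$. We first show that
\begin{equation}\label{eq:post}
R\subseteq\Gamma R\quad\Longrightarrow\quad\Gamma R\text{ is calibrated.}
\end{equation}
Fix $j\notin R_{t-1}$ and $s$. The set $U=\{c:\phi^R_j(c;s)\le0\}$ is an interval containing $\infty$. Choose a nonincreasing sequence $c_n\in U$ with $\bigcup_n[c_n,\infty]=U$, and let $g$ be the increasing limit of $g_j^R(c_n,\cdot)$.

Consider a point with $S_j=s$. If $j\in\Gamma R$, then $W_j\in U$ or $\gamma e_j\ge\theta_j^R$. In either case $g=\theta_j^R\ge\theta_{|\Gamma R|}$, since $R\cup\{j\}\subseteq\Gamma R$. If $j\notin\Gamma R$, then $g=\gamma e_j$. Thus $e_j[\Gamma R]\le g$. Monotone convergence gives $\int(g-b_j)\,dQ\le0$ for each $Q\in\cQ_j(s)$, which proves \eqref{eq:post}.

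(a) We have $B\subseteq\Gamma B$. Apply $\Gamma$ repeatedly and use \eqref{eq:post}.

(b) The rules $R^k=\Gamma^k[m]$ decrease to $R^*$ and are eventually constant at each point. Hence $g_j^{R^k}\uparrow g_j^{R^*}$. Increasing limits commute with integrals and with suprema, so $\phi_j^{R^k}\uparrow\phi_j^{R^*}$. Let $j\in R^*(x)\setminus B(x)$. One of the two conditions defining $\Gamma R^k$ holds at $x$ for infinitely many $k$, and it passes to the limit. Therefore $R^*\subseteq\Gamma R^*$. Conversely, $\Gamma R^*\subseteq R^{k+1}$ for all $k$. So $R^*=\Gamma R^*$, and this rule is calibrated by \eqref{eq:post}.

Any rule with $R\subseteq\Gamma R$ satisfies $R\subseteq\Gamma^kR\subseteq R^k$ for all $k$, so it lies in $R^*$. This covers the rules in (a). Now let $R$ be monotone and calibrated, and let $j\in R(x)\setminus B(x)$. Put $c=W_j(x)$ and $s=S_j(x)$. On $\{S_j=s\}$ we have $g_j^R(c,\cdot)\le e_j[R]$. Indeed, monotonicity gives equality where $W_j\ge c$, and elsewhere $g_j^R$ is the smaller of the two possible values of $e_j[R]$. Thus $\phi_j^R(c;s)\le0$, and $R\subseteq\Gamma R$.

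(c) Here $B=\cR(\be)$ and $\gamma=0$. Suppose e-BH-CC rejects $j\notin B(x)$ at $x$. Then $e_j(x)>0$, and \eqref{eq:cc} holds with $c=\hat\theta_j(x)/e_j(x)$. By \eqref{eq:base}, $c>1$, so the event $\{ce_j\ge\hat\theta_j\}$ includes $\{j\in B\}$. Where $j\notin B$, this event is $\{(|B|+1)e_j\ge W_j(x)\}$. It therefore equals $\{W_j\ge W_j(x)\}$, and \eqref{eq:cc} says that $\phi_j^B(W_j(x);S_j(x))\le0$. \qed

\subsection{Proof of Proposition~\ref{prop:mc}}\label{app:mc}

Theorem~\ref{thm:power} uses only $R_t\supseteq B$. For Theorem~\ref{thm:valid}, fix a null $j\notin R_{t-1}$. Every term of $\hat\phi_j(\infty)$ is nonpositive. Let $\hat c$ be the smallest $c\in\{\infty,W_j(X^0),\dots,W_j(X^K)\}$ with $\hat\phi_j(c)\le0$. Then $j\in R_t$ if and only if $W_j(X^0)\ge\hat c$. Together with \eqref{eq:base}, this gives $e^\boost_{j,t}\le g_j^B(\hat c,X^0)$.

Given $(\cF_{t-1},S_j)$, the batches $X^0,\dots,X^K$ are exchangeable, and $\hat c$ is a symmetric function of them. Hence
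\[
\EE[e^\boost_{j,t}-e_{j,t}\mid\cF_{t-1},S_j]\le\EE[\hat\phi_j(\hat c)\mid\cF_{t-1},S_j]\le0 .
\]
This is the only consequence of calibration used in Appendix~\ref{app:valid}. \qed

\subsection{Proof of Theorem~\ref{thm:complete}}\label{app:complete}

Assume (b), and let $\bw_t$ be given by \eqref{eq:boosted}. After a coin look, keep $w_{j,t}$ for $j\in R_t$ and report $e_{j,t}v_jY_j$ for the other indices. Under $H_j$ the reported value has conditional mean $w_{j,t}$. The set $R_t\cup\cR(\be_t\bv Y)$ is self-consistent for the reported vector. This gives (a).

Assume (a). Write $\ind$ for the all-ones outcome and define
\[
\bar w_{j,t}=\max\Big\{w_{j,t},\ \sup_{\bv}\frac{w^+_{j,t}(\bv,\ind)}{v_j}\Big\}.
\]
We claim that this is an e-process. Fix a law in $H_j$ and a stopping time $\tau$, and restrict the supremum to finitely many $\bv$. At time $\tau$, stop if $w_{j,\tau}$ attains the maximum. Otherwise add the coin look with a maximizing $\bv$. Let $Y_k=1$ for all $k\ne j$, which $H_j$ permits. The conditional mean of the reported value is at least the restricted maximum, so that maximum has mean at most one. There are countably many $\bv$, and monotone convergence proves the claim.

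Fix $t$ and a realization, and drop the time index. Since $\bar{\bw}\bv\ge\bw^+(\bv,\ind)$,
\begin{equation}\label{eq:allv}
\cR(\bar{\bw}\bv)\supseteq\cR(\be\bv)\qquad\text{for all rational }\bv\ge1 .
\end{equation}
Set $R=\cR(\bar{\bw})$. It contains $\cR(\bw)$ and $\cR(\be)$, and $\bar w_j\ge\theta_{|R|}$ for $j\in R$. It remains to show that $\bar w_j\ge e_j$ for $j\notin R$. The values \eqref{eq:boosted} are then bounded by e-processes, which gives (b).

Suppose $j\notin R$ and $\bar w_j<e_j$. Let $C=\cR_j(\bar{\bw})$. By \eqref{eq:loo}, $\bar w_j<\theta_{|C|}$. We can therefore choose a rational $v_j\ge1$ with
\[
v_j\bar w_j<\theta_{|C|}\le v_je_j .
\]
For $k\in C\setminus\{j\}$, use $e_k>0$ to choose $v_k$ with $v_ke_k\ge\theta_{|C|}$. Put $v_k=1$ for $k\notin C$. Then $C\subseteq\cR(\be\bv)$, so \eqref{eq:allv} shows that $j$ belongs to $C'=\cR(\bar{\bw}\bv)$.

The entries outside $C$ were not changed. Hence $C\cup C'$ is self-consistent for $\bar{\bw}$ with its $j$th entry replaced by $\infty$, which forces $C'\subseteq C$. It follows that $v_j\bar w_j\ge\theta_{|C'|}\ge\theta_{|C|}$, a contradiction. \qed

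\subsection{Proof of Theorem~\ref{thm:prds}}\label{app:prds}

Since $1\ge L_j(u)\ge u\ell_j(u)$, we have $\psi_j\ge e_{j,t}$. Thus $R=\cR(\psi_1,\dots,\psi_m)$ contains $B$.

Fix $j\notin R_{t-1}$ and a law in $\cQ_j$, and write $b=e_{j,t-1}$. Regard \eqref{eq:psi} as a function $\psi(u)$ of $u=p_j$. It is continuous and nonincreasing on $(0,1]$. For $k\in[m]$, let $u_k$ be the largest $u$ with $\psi(u)\ge\theta_k$, or zero if there is none. Then $u_1\le\dots\le u_m$. Define
\[
f_k(u)=\theta_k\ind\{u\le u_k\}+\gamma b\,\ell_j(u)\ind\{u>u_k\}.
\]
This function is nonincreasing, because $\gamma b\ell_j\le\psi<\theta_k$ beyond $u_k$. Superuniformity and the definition of $u_k$ give
\begin{equation}\label{eq:fk}
\EE f_k(p_j)\le\int_0^1f_k=\theta_ku_k+\gamma b\{1-L_j(u_k)\}\le b .
\end{equation}

Let $r=|\cR_j(\psi_1,\dots,\psi_m)|$. By \eqref{eq:loo}, $e_j[R]=f_r(p_j)$. The event $\{r\le k\}$ is increasing in the p-values. Hence $h_k(u)=\PP(r\le k\mid p_j=u)$ has a nondecreasing version from $[0,1]$ to $[0,1]$. Replacing $h_k$ by $\max_{i\le k}h_i$, we may assume $h_k\le h_{k+1}$ everywhere.

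For $k<m$, the difference $d_k=f_k-f_{k+1}$ is positive on $(0,u_k]$, nonincreasing on $(u_k,u_{k+1}]$, and zero afterwards. So there is $s_k\in[u_k,u_{k+1}]$ such that $d_k\ge0$ to its left and $d_k\le0$ to its right. With $\lambda_k=h_k(s_k)$, we get $d_kh_k\le\lambda_kd_k$ pointwise. The $\lambda_k$ are nondecreasing in $k$. Set $\lambda_0=0$ and $\lambda_m=1$. Then
\begin{align*}
\EE f_r(p_j)&=\EE f_m(p_j)+\sum_{k<m}\EE[d_k(p_j)h_k(p_j)]\\
&\le\EE f_m(p_j)+\sum_{k<m}\lambda_k\EE d_k(p_j)
=\sum_{k=1}^m(\lambda_k-\lambda_{k-1})\,\EE f_k(p_j).
\end{align*}
The right side is a convex combination of the expectations in \eqref{eq:fk}, so it is at most $b$. \qed

\subsection{Proof of Theorem~\ref{thm:frontier}}\label{app:frontier}

Write $G=G_1$ and $p_j=1-\Phi(Z_{j,1})$. Then $e_j=L_a'(p_j)$ and $\psi_j=L_a(p_j)/p_j$.

(a) The cutoff $u_*$ is nondecreasing in $\alpha$, so it is continuous at all but countably many $\alpha$. Fix such an $\alpha$ with $u_*>0$; the case $u_*=0$ is trivial. The cutoffs at slightly smaller levels give points $u>0$, arbitrarily close to $u_*$, with $u<\alpha G(u)L_a(u)$. For such $u$, the law of large numbers shows that $\{j:p_j\le u\}$ is self-consistent for $(\psi_j)$ with probability tending to one. Its TPP tends to $L_\Delta(u)$.

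(b) Theorem~\ref{thm:complete} gives a set $R\supseteq\cR(\bw_1)$, determined by the data, with $\EE_\mu e_j[R]\le1=\EE_\mu e_j$ whenever $\mu_j=0$. Sum over the nulls and average over $\mu$ to obtain
\begin{equation}\label{eq:D}
\EE D\le0,\qquad D=\fdp(R)-\frac{\alpha}{m}\sum_{j\in R\cap\cH_0}e_j .
\end{equation}
Let $U=|R\cap\cH_0|/(m_0\vee1)$. We claim that
\begin{equation}\label{eq:np}
\frac1m\sum_{j\in R\cap\cH_0}e_j\le\pi_0L_a(U)+o_P(1),\qquad\tpp(R)\le L_\Delta(U)+o_P(1).
\end{equation}
By concavity, $L_d(u)=\inf_{\lambda>0}\{\lambda u+\int_0^1(L_d'-\lambda)_+\}$ on $[0,1]$. By compactness, finitely many $\lambda$ approximate this infimum uniformly to any given accuracy. It therefore suffices to prove \eqref{eq:np} with each $L_d$ replaced by one of these affine functions.

The first bound follows from $e_j\le\lambda+(e_j-\lambda)_+$ and the law of large numbers. For the second, put $\zeta_j=\ind\{\mu_j\ne0\}/\pi_1-\lambda\ind\{\mu_j=0\}/\pi_0$. Given the data, $R$ is fixed and the $\zeta_j$ are independent and bounded. Their conditional means are $\bar\zeta_j=\{L_\Delta'(p_j)-\lambda\}/G'(p_j)$. Since $p_j$ has density $G'$,
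\[
\tpp(R)-\lambda U=\frac1m\sum_{j\in R}\zeta_j+o_P(1)\le\frac1m\sum_{j=1}^m(\bar\zeta_j)_++o_P(1)=\int_0^1(L_\Delta'-\lambda)_++o_P(1).
\]
This proves \eqref{eq:np}.

Suppose the probability in (b) tends to one along a subsequence. By \eqref{eq:np}, there is $\varepsilon'>0$ such that $U\ge u_*+\varepsilon'$ with probability tending to one. On $[u_*+\varepsilon',1]$, the continuous function $u/G(u)-\alpha L_a(u)$ is at least some $c>0$. Using \eqref{eq:np} again,
\[
D\ge\pi_0\{U/G(U)-\alpha L_a(U)\}-o_P(1)\ge\pi_0c-o_P(1).
\]
The negative part of $D$ is at most $m^{-1}\sum_{j\in\cH_0}e_j$, which is bounded in $L^2$. Hence $\liminf\EE D>0$ along the subsequence, contradicting \eqref{eq:D}. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}

\subsubsection{Proof of (a)}

\paragraph{The procedure.}
At look $t$, let $p_j=1-\Phi(t^{-1/2}\sum_{s\le t}Z_{j,s})$. Then $e_{j,t}=\ell(p_j)$ for the decreasing function $\ell=L'_{a\sqrt t}$. Put $\delta=\EE_{H_j}(e_{j,1}-m/\alpha)_+>0$. Let $n$ be the largest integer $n\ge2$ with
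\begin{equation}\label{eq:n}
2n\exp\{-m/(2\kappa n^4)\}\le\alpha\delta2^{-t},
\end{equation}
and set $\varepsilon=3/n$. With $\hat G$ the empirical distribution function of the $p_j$, define
\begin{gather*}
\hat\pi_0=\inf_{0\le s<1}\frac{1-\hat G(s)+\varepsilon}{1-s},\qquad
q(u)=\alpha\hat G(u)\min\{\ell(u),1\},\\
\eta(x)=\sup_{0\le M\le m/\alpha}\Big\{\int_0^1\min(\ell,M)-Mx\Big\}.
\end{gather*}
Call $u\in(0,1)$ \emph{accepted} if $\hat G(u)>0$ and
\begin{equation}\label{eq:accept}
\hat\pi_0u+\varepsilon\le\alpha\,\hat G(u)\,\eta\big(\varepsilon/q(u)\big).
\end{equation}
If no $n$ satisfies \eqref{eq:n}, nothing is accepted. Since $\eta$ is nonincreasing, lowering $u$ to the nearest observed p-value preserves acceptance. Thus only $m$ cutoffs need to be checked.

Report the largest set $\{j:p_j\le u\}$ such that $u$ is accepted or the set belongs to $\overline{\cR}(\be_t)$. After a coin look, report the e-BH set. The required containments hold by construction.

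\paragraph{A confidence band.}
Assume $m_0\ge1$. We use only that the coordinates in $\cH_0$ have mean zero. Let $V(u)=\#\{j\in\cH_0:p_j\le u\}$. Let $\Omega$ be the event that
\[
\sup_u|V(u)-m_0u|\le m\varepsilon
\]
at every look for which $n$ exists. We show that $\PP(\Omega^c)\le\alpha\delta$.

For $u=i/n$ with $0<i<n$, bound $\ind\{p_j\le u\}$ above and below by $n$-Lipschitz ramp functions of the $z$-statistic. Their null means are within $1/n$ of $u$. The sum of either ramp over $\cH_0$, divided by $m$, is an $n\sqrt{\kappa/m}$-Lipschitz function of a standard Gaussian vector.

A $\Lambda$-Lipschitz function of such a vector exceeds its mean by $x$ with probability at most $\exp\{-x^2/(2\Lambda^2)\}$ \citep[Theorem 5.6]{blm13}. Take $x=1/n$ and apply a union bound. By \eqref{eq:n}, $|V(u)-m_0u|\le2m/n$ on the whole grid, except with probability $\alpha\delta2^{-t}$. Monotonicity extends this to all $u$ with the bound $3m/n$. Summing over $t$ proves the claim.

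\paragraph{FDR control.}
Define, also at a coin look,
\[
C_t=\frac{\alpha}{m_0}\sum_{j\in\cH_0}\min(e_{j,t},m/\alpha).
\]
By Jensen's inequality this is a nonnegative supermartingale, and $\EE C_1=\alpha(1-\delta)$. It suffices to show that the reported set has FDP at most $C_t$ on $\Omega$. Optional stopping then bounds the FDR by $\alpha(1-\delta)+\PP(\Omega^c)\le\alpha$.

First consider a member of $\overline{\cR}(\be_t)$. If some null e-value is at least $m/\alpha$, then $C_t\ge1$. Otherwise the bound is the defining constraint at $A=\cH_0$.

Now let $u$ be accepted, so that the FDP is $V(u)/(m\hat G(u))$. If $m_0/m\le q(u)$, then
\[
C_t\ge\frac{\alpha V(u)\min\{\ell(u),1\}}{m_0}\ge\frac{V(u)}{m\hat G(u)} .
\]
Suppose instead that $m_0/m>q(u)$. On $\Omega$ we have $m\{1-\hat G(s)\}\ge m_0(1-s)-m\varepsilon$ for all $s$, so $\hat\pi_0\ge m_0/m$. Integrating the band over the level sets of $\ell$ also gives
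\[
\frac1{m_0}\sum_{j\in\cH_0}\min(e_{j,t},M)\ge\int_0^1\min(\ell,M)-\frac{Mm\varepsilon}{m_0}.
\]
Therefore, by \eqref{eq:accept},
\[
C_t\ge\alpha\,\eta\big(\varepsilon/q(u)\big)\ge\frac{\hat\pi_0u+\varepsilon}{\hat G(u)}\ge\frac{V(u)}{m\hat G(u)} .
\]

\paragraph{Power.}
Since $\delta\ge\PP_{H_j}(e_{j,1}\ge m/\alpha+1)$, we have $\log(1/\delta)=O(\log^2m)$. Let $\kappa=o(m/\log^2m)$ and fix $t$. Every fixed $n$ eventually satisfies \eqref{eq:n}, so $\varepsilon\to0$.

The ramp argument applies to the nonnulls as well. For each $u$, it shows that $\hat G(u)\to G_t(u)$ and that the TPP of $\{j:p_j\le u\}$ tends to $L_{\Delta\sqrt t}(u)$, both in probability. We have $\{1-G_t(s)\}/(1-s)\to\pi_0$ as $s\uparrow1$, so $\hat\pi_0\le\pi_0+o_P(1)$. Also $\eta(\varepsilon/q(u))\to1$ in probability for fixed $u\in(0,1)$.

For $0<u<u_t$, strict concavity of $G_t$ gives $\pi_0u<\alpha G_t(u)$. Such a $u$ is accepted with probability tending to one. Letting $u\uparrow u_t$ finishes the proof. \qed

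\subsubsection{Proof of (b)}

\paragraph{A necessary inequality.}
Let $R$ be the first-look set of an FDR boosting, and put $\bar e=m^{-1}\sum_je_{j,1}$. A subscript $0$ refers to the global null. We show that
\begin{equation}\label{eq:nec}
\EE_0\big[(1-\alpha\bar e)_+\ind\{R\ne\varnothing\}\big]\le\EE_0(\alpha\bar e-1)_+ .
\end{equation}
Stop if $R\ne\varnothing$. Otherwise add a coin look with rational $v_j\ge\max\{1,m/(\alpha e_{j,1})\}$. Generate $Y$ from one uniform point on a circle of length one, using consecutive arcs of lengths $1/v_j$. All nulls remain true, and some $Y_j$ equals one with probability $\min(1,\sum_j1/v_j)$. In that case e-BH makes a rejection, and so does the procedure. Letting each $v_j$ decrease to its lower bound, FDR control yields
\[
\PP_0(R\ne\varnothing)+\EE_0\big[\min(1,\alpha\bar e)\ind\{R=\varnothing\}\big]\le\alpha=\EE_0[\alpha\bar e].
\]
Subtracting $\EE_0\min(1,\alpha\bar e)$ from both sides gives \eqref{eq:nec}.

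\paragraph{The model.}
Pass to a subsequence with $\kappa\ge cm/\log^2m$ for some $c>0$. Let $\rho=c/\log^2m$ and $I=\{1,\dots,\lfloor\pi_1m\rfloor\}$. Take independent standard normals $\xi_0,\dots,\xi_m$ and set
\[
Z_{j,1}-\mu_j=\sqrt\rho\,\xi_0\ind\{j\in I\}+s_j\xi_j,\qquad s_j^2=1-\rho\ind\{j\in I\}.
\]
The largest eigenvalue of $\Sigma$ is $1+(|I|-1)\rho$, which is at most $m\rho\le\kappa$ for large $m$. The alternative is $\mu_j=\Delta\ind\{j\in I\}$. It satisfies
\[
\mu^\top\Sigma^{-1}\mu=\frac{\Delta^2|I|}{1+(|I|-1)\rho}\le K\log^2m,\qquad K=\Delta^2/c .
\]

\paragraph{The right side of \eqref{eq:nec}.}
The variables $y_j=\exp(as_j\xi_j-a^2s_j^2/2)$ are independent with mean one. Under the global null, $e_{j,1}\le\exp(a\sqrt\rho\,|\xi_0|)\,y_j$. If $\bar e>1/\alpha$, at least one of the following events occurs:
\[
a\sqrt\rho\,|\xi_0|>\tfrac12\log(1/\alpha),\qquad
\max_jy_j>m^{1/4},\qquad
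\frac1m\sum_j\min(y_j,m^{1/4})>\alpha^{-1/2}.
\]
Gaussian tail bounds and Hoeffding's inequality give
\[
\PP_0(\bar e>1/\alpha)\le2\exp\Big\{-\frac{\log^2(1/\alpha)\log^2m}{8a^2c}\Big\}+m\exp\Big\{-\frac{\log^2m}{32a^2}\Big\}+\exp\big\{-2(\alpha^{-1/2}-1)^2\sqrt m\big\}.
\]
For $a$ small enough and $m$ large, this is at most $\exp(-4K\log^2m)$. Since $\EE_0\bar e^{\,2}\le\exp(a^2)$, the Cauchy--Schwarz inequality bounds the right side of \eqref{eq:nec} by $\exp(a^2/2-2K\log^2m)$.

\paragraph{The left side of \eqref{eq:nec}.}
Under $\mu$, we have $\bar e\to\pi_0+\pi_1\exp(a\Delta)$ in probability. For small $a$ this limit is below $1/\alpha$. So there is $h>0$ with $\PP_\mu(\alpha\bar e\le1-h)\to1$. Let $A=\{R\ne\varnothing,\ \alpha\bar e\le1-h\}$. The left side of \eqref{eq:nec} is at least $h\,\PP_0(A)$.

The likelihood ratio of $\PP_\mu$ to $\PP_0$ has second moment $\exp(\mu^\top\Sigma^{-1}\mu)$ under $\PP_0$. By Cauchy--Schwarz and the bounds above,
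\[
\PP_\mu(A)^2\le\exp(K\log^2m)\,\PP_0(A)\le h^{-1}\exp(a^2/2-K\log^2m)\to0 .
\]
Hence $\PP_\mu(R\ne\varnothing)\to0$. \qed

\end{document}
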